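\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\oGC}{\mathsf{oGC}}
\newcommand{\fhG}{\mathsf{fhG}}
\newcommand{\hG}{\mathsf{hG}}
\newcommand{\cG}{\mathsf{cG}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HL}{\mathcal{H}olieb_{c,d}}
\newcommand{\QH}{\mathcal{QH}olieb_{c,d}}
\newcommand{\PH}{\mathcal{PH}olieb_{c,d}}
\newcommand{\wh}{\circlearrowleft}
\newcommand{\bDer}{\overline{Der}{}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Rooted trees and the derivation complexes of the (wheeled) properads of quasi- and pseudo-Lie bialgebras}
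\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O. Frost expressed the cohomology of the derivation complexes of the properads of strongly homotopy quasi- and pseudo-Lie bialgebras, and of their wheeled closures, through directed Kontsevich graph complexes. We give a short proof of his five theorems which treats ordinary, quasi- and pseudo-Lie bialgebras at once. The trees that can grow from a vertex of a graph form a dg commutative algebra. We show that this algebra is a resolution of $\K\times\K$. One filtration and one explicit homotopy then finish the computation in positive loop number, and an Euler characteristic argument does so in loop number zero.
\end{abstract}
\maketitle

\section{Introduction and outline}

\subsection{Introduction}
Lie bialgebras, introduced by V. Drinfeld \cite{D1}, combine a Lie bracket with a compatible Lie cobracket. In a quasi-Lie bialgebra \cite{D2} the co-Jacobi identity is allowed to fail by a term built from an element of $\wedge^3V$. In a pseudo-Lie bialgebra the Jacobi identity is also allowed to fail, by a term built from an element of $\wedge^3V^*$. The strongly homotopy versions of these three structures, with cobracket of degree $1-c$ and bracket of degree $1-d$, are governed by dg properads $\HL$, $\QH$ and $\PH$ (see \cite{G,MW}).

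The deformations of these properads are controlled by graph complexes. We write $\dGC_k$ for the directed Kontsevich graph complex, $\dGC^t_k$ for its subcomplex of graphs with a target vertex, and $\oGC_k$ for its subcomplex of graphs without directed cycles. Attaching hairs to a graph in all possible ways turns it into a derivation, and we denote the resulting maps by $G$. We call $G$ a \emph{quasi-isomorphism up to the rescaling class} if it is injective on cohomology, with one-dimensional cokernel spanned by the derivation which multiplies the generator of arity $(m,n)$ by $m+n-2$.

S. Merkulov and T. Willwacher \cite{MW} proved that $G:\oGC_{c+d+1}\to Der(\HL)$ has this property. O. Frost treated the wheeled closure of $\HL$ in \cite{F1}, and the quasi- and pseudo-Lie cases in \cite{F2}. Our purpose is to give a simpler proof of the five main theorems of \cite{F2}. Throughout, $c,d\in\mathbb Z$ are arbitrary and $k=c+d+1$.

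\begin{theorem}[Main Theorem I]
The map $G:\oGC_k\to Der(\QH)$ is a quasi-isomorphism up to the rescaling class.
\end{theorem}

As $H^0(\oGC_3)$ is the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{W1,W2}, this gives $H^0(Der(\mathcal{QH}olieb_{1,1}))\cong\mathfrak{grt}_1\oplus\K$. The wheeled closure $\QH^\wh$ has two derivation complexes. Operations without outputs are forbidden in $Der$ and allowed in $Der^*$.

\begin{theorem}[Main Theorem II]
The map $G:\dGC^t_k\to Der(\QH^\wh)$ is a quasi-isomorphism up to the rescaling class.
\end{theorem}

\begin{theorem}[Main Theorem III]
The map $G:\dGC_k\oplus\dGC_k^{\geq3,\,no\ t}\to Der^*(\QH^\wh)$ is a quasi-isomorphism up to the rescaling class.
\end{theorem}

The superscripts indicate the quotient complex of graphs with at least trivalent vertices and no targets. This summand is mapped identically onto the part of the derivation complex without hairs. We write $\bDer$ for the complementary part.

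\begin{theorem}[Main Theorem IV]
The map $G:\oGC_k\to\bDer(\PH)$ is a quasi-isomorphism up to the rescaling class.
\end{theorem}

\begin{theorem}[Main Theorem V]
The map $G:\dGC_k\oplus\dGC_k^{\geq3}\to Der(\PH^\wh)$ is a quasi-isomorphism up to the rescaling class.
\end{theorem}

\begin{remark}
Three points in these statements need care.
\begin{enumerate}
\item Theorem IV is stated as it is proved in \cite[\S5]{F2}, for graphs with at least one hair. The remaining summand of $Der(\PH)$ is $\oGC_k^{\geq3}$. It cannot be ignored: for odd $k$ its part of loop number two is spanned by the graph with three parallel edges.
\item We allow passing vertices in $\dGC_k$. This is necessary in loop number one in Theorems III and V, and makes no difference elsewhere (Remark \ref{rem:passing}).
\item In \cite{F2} the maps of Theorems I--III are called morphisms of dg Lie algebras. Their targets consist of derivations along a projection, which cannot be composed, and no bracket on them is specified there. We use the bracket of derivations of the extended properads, as in \cite{AM}. Proposition \ref{prop:lie} shows that these dg Lie algebras are quasi-isomorphic to the hairy parts of the derivation complexes, and that $G$ lifts to a morphism of dg Lie algebras into them. The hairless summands are regarded as abelian.
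\end{enumerate}
\end{remark}

The proof in \cite{F2} removes the incoming trees and then the outgoing trees from a graph, using lemmas of \cite{F1}. This leaves graphs with up to six vertex decorations, which still have univalent vertices. They are simplified through a further chain of subcomplexes and quotients, separately in the quasi and pseudo cases.

We remove all trees in one step. In the dual picture, rooted trees form a dg commutative algebra $\Lambda$ in which the two kinds of hairs are polynomial variables $s$ and $t$. The elements $st-s$ and $st-t$ are boundaries, so all homology is supported at the two points $s=t=0$ and $s=t=1$. Grafting computes it at the second point, and an induction in the style of Nakayama's lemma computes it at the first. The two points give the two summands in Theorems III and V. The argument uses no result on graph cohomology and no Koszulness theorem. It applies without change to $\HL$, so it also reproves the theorem of \cite{MW} quoted above and the computation of $Der^*(\HL^\wh)$ in \cite{F1}.

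Several ingredients come from earlier work. The closest is the proof of Theorem 3 in V. Turchin and T. Willwacher's paper \cite{TW1}. They filter a twisted complex of undirected hairy graphs by the size of the core and reduce it to graphs with two kinds of vertices, and Section \ref{sec:colour} follows this plan. An algebra of rooted trees, with undirected edges and untwisted differential, is used in \cite{TW2}. Passing vertices are used to cancel graphs with mixed decorations in \cite{F2}. The marking of trees in Section \ref{sec:zero} is a relative of Otter's dissymmetry formula \cite{O}. What we add is the computation of the homology of $\Lambda$ and its ideals for edges in both directions (Section \ref{sec:homology}), and its use in all five cases.

\subsection{Outline}
Sections 2 and 3 contain the definitions of the derivation complexes, the graph complexes and their duals. In Section 4 we study the algebra of rooted trees and settle loop number zero. In Section 5 we treat positive loop number and prove the main theorems.

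\subsection{Notation}
The ground field $\K$ has characteristic zero. Hence homology commutes with tensor products, with graded symmetric powers $S^N$, and with coinvariants of finite groups.

Graphs are connected and directed, and may have tadpoles and multiple edges. Hairs are not counted as edges. A vertex is a \emph{target} if it has no outgoing edge, a \emph{leaf} if it meets exactly one half-edge, and \emph{passing} if it has exactly one incoming and one outgoing edge. A graph is \emph{oriented} if it has no directed cycle. The \emph{loop number} of a graph with $v$ vertices and $e$ edges is $e-v+1$.

\section{Lie bialgebra properads and their derivation complexes}

\subsection{The properads and their extensions}
Let $\cP$ be one of the three properads above. It is freely generated by corollas $o_{m,n}$ with $m$ outputs and $n$ inputs, one for each \emph{admissible} arity:
\[
\begin{array}{ll}
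\HL: & m\geq1,\quad n\geq1,\quad m+n\geq3,\\
\QH: & m\geq1,\quad n\geq0,\quad m+n\geq3,\\
\PH: & m\geq0,\quad n\geq0,\quad m+n\geq3.
\end{array}
\]
The corolla $o_{m,n}$ has degree $1+c(1-m)+d(1-n)$ and spans the representation $sgn_m^{\otimes|c|}\otimes sgn_n^{\otimes|d|}$ of $\mathbb S_m\times\mathbb S_n$. The differential splits a corolla in all ways into two admissible corollas joined by an edge.

Dropping the condition $m+n\geq3$ gives a dg properad $\cP^+$. We put $\HL^\bullet=\PH^+$. Sending the extra generators to zero defines projections $\HL^\bullet\to\cP^+\to\cP$.

Elements of $\cP(m,n)$ are represented by oriented graphs with $m$ numbered out-hairs and $n$ numbered in-hairs. The unit $\uparrow\,\in\cP(1,1)$ is included. In the wheeled closure $\cP^\wh$ directed cycles are allowed; as in \cite{F2}, the circle without vertices is left out. All properads are completed by loop number.

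\subsection{Derivation complexes}
\begin{definition}
Let $Der(\cP)$ and $Der^*(\cP)$ be the complexes of derivations along $\cP^+\to\cP$ and $\HL^\bullet\to\cP$ respectively, and similarly for wheeled closures.
\end{definition}
A derivation is determined by its values on the generators, so
\[
Der^*(\cP^\wh)=\prod_{m,n\geq0}\Big(\cP^\wh(m,n)\otimes sgn_m^{\otimes|c|}\otimes sgn_n^{\otimes|d|}\Big)^{\mathbb S_m\times\mathbb S_n}[1+c(1-m)+d(1-n)].
\]
The other complexes are subcomplexes of this one. For $Der$ we keep only the arities $(m,n)$ of generators of $\cP^+$, and in the unwheeled case only oriented graphs. The differential is
\[
\partial=\delta-\delta'-\delta'',
\]
where $\delta$ splits vertices, while $\delta'$ and $\delta''$ attach an admissible corolla to an out-hair and to an in-hair respectively (see \cite[\S\S2.4, 3.3]{F2}). The sign representations and the shift make the hairs symmetric and of degree zero. A graph with $v$ vertices and $e$ edges then has degree $k(v-1)+(1-k)e$.

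Attaching an admissible corolla increases the number of hairs. Hence the factor $m=n=0$ is a direct summand. A bar, as in $\bDer$, denotes the complementary summand.

\section{Graph complexes}

\subsection{The directed graph complex and its subcomplexes}
Assign to each vertex $x$ of a graph a symbol $[x]$ of parity $k$, and to each edge $e$ a symbol $[e]$ of parity $k+1$. Every graph comes with an ordering of these symbols, and reordering them multiplies it by the Koszul sign. For an edge $e:x\to y$ with $x\neq y$, the graph $\Gamma/e$ is obtained by contracting $e$, deleting $[e][y]$ from the front of the ordering, and calling the merged vertex $x$. For a tadpole we put $\Gamma/e=0$. Contractions of different edges anticommute.

\begin{definition}
A \emph{core} is a graph without hairs whose vertices are at least bivalent. The complex $\dGC_k$ is the graded dual of the complex spanned by cores, placed in degree $k(v-1)+(1-k)e$, with differential $\gamma\mapsto\sum_e\gamma/e$.
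\end{definition}

We pair two graphs by the signed number of isomorphisms between them. Then $\dGC_k$ consists of series of cores and its differential splits vertices. The cores with a target and the oriented cores give the subcomplexes $\dGC_k^t$ and $\oGC_k$. For a core $\gamma$, the derivation $G(\gamma)$ sends $o_{m,n}$, $(m,n)\neq(0,0)$, to the sum of all ways of attaching $m$ out-hairs and $n$ in-hairs to $\gamma$ so that every vertex has admissible arity.

\begin{remark}\label{rem:passing}
In \cite{F2} these complexes are replaced by their subcomplexes of graphs without passing vertices. The standard comparison (cf.\ \cite{W1}) filters by the number of non-passing vertices. In the associated graded, each edge of a graph without passing vertices contributes the complex of strings of $j\geq0$ passing vertices. For $j\geq1$, contraction sends the $j$-th string to the previous one with coefficient $\pm\sum_{i=0}^j(-1)^i$, so only $j=0$ survives.

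This covers every core except the directed polygons. The inclusion is therefore a quasi-isomorphism for $\oGC_k$, for $\dGC^t_k$, and for $\dGC_k$ in loop number at least two. In loop number one of $\dGC_k$ passing vertices must be kept. For example, for even $k$ the one-vertex tadpole is a non-trivial class, while a polygon without passing vertices has an even number of vertices.
\end{remark}

\subsection{The hairy graph complex}\label{sec:hairy}
\begin{definition}
Let $\fhG$ be the space of finite linear combinations of graphs with at least one vertex and with unnumbered out- and in-hairs, in which every vertex has admissible arity (hairs included).

Let $y$ be a leaf of $\Gamma$ with edge $e$. To \emph{prune} $y$ is to delete $y$ and its hairs, leaving $e$ as a hair of the neighbouring vertex. The result $\Gamma\setminus y$ is given the same ordering as $\Gamma/e$. We put
\[
D\Gamma=\sum_{e\text{ edge}}\Gamma/e-\sum_{y\text{ leaf}}\Gamma\setminus y.
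\]
\end{definition}

Both moves preserve admissibility. The terms of $D^2$ cancel in pairs. A pair consists either of the same two moves made in the two possible orders, or of the contraction and the pruning of a leaf, each followed by the pruning of its neighbour.

Under our pairing, an invariant series of graphs with numbered hairs is the same as a functional on graphs with unnumbered hairs. Splitting a vertex is transposed to contracting an edge, and attaching a corolla is transposed to pruning a leaf. Thus
\begin{equation}\label{eq:dual}
Der^*(\cP^\wh)=\fhG^*\oplus\K\!\uparrow,\qquad \partial|_{\fhG^*}=D^*,\qquad \partial\!\uparrow\;=\pm\sum_{m,n}(m-n)\,o_{m,n}.
\end{equation}
The last formula comes from attaching a corolla at either end of $\uparrow$. The transpose of $G$ forgets the hairs of a graph which has at least one hair and no leaves, and it kills all other graphs.

The differential preserves the loop number. We write $\fhG=\sT\oplus\hG$, where $\sT$ is spanned by trees and $\hG$ by graphs of positive loop number.

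\section{The algebra of rooted trees}

\subsection{Rooted trees}\label{sec:rooted}
\begin{definition}
Let $\Lambda$ be spanned by directed hairy trees with a distinguished vertex, the \emph{root}. All other vertices must be admissible, while the arity of the root is arbitrary. The edges are odd, and the degree of a tree is its number of edges. The differential $D$, of degree $-1$, is defined as above, except that the root is never pruned. The product of two trees is obtained by merging their roots.

For $a,b\geq0$, let $I_{a,b}\subseteq\Lambda$ be spanned by the trees whose root becomes admissible when it is given $a$ more outputs and $b$ more inputs.
\end{definition}

In $\Lambda$, a move at the edge $e$ deletes $e$ from the front of the ordering of the edges. This agrees with the signs of Section 3 for every $k$. Indeed, let $y$ be the end of $e$ farther from the root. Put $\theta_e=[e][y]$ if $e$ points to $y$, and $\theta_e=(-1)^k[e][y]$ otherwise. The symbols $\theta_e$ are odd, and contracting $e$ deletes $\theta_e$ from the front.

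Thus $\Lambda$ is a dg commutative algebra and each $I_{a,b}$ is a dg ideal. As a graded commutative algebra, $\Lambda$ is free on the space of \emph{branches}, the trees with exactly one edge or hair at the root. The branches of degree zero are the out-hair $s$ and the in-hair $t$. The other branches are obtained by joining a new root to the root of a tree $f$ by a new first edge. We write $\sigma f$ if this edge leaves the new root, which requires $f\in I_{0,1}$, and $\tau f$ if it enters the new root, which requires $f\in I_{1,0}$.

For $p\in\{0,1\}$ let $\eps_p:\Lambda\to\K$ be the algebra map which sends $s$ and $t$ to $p$ and vanishes in positive degrees. Then
\begin{equation}\label{eq:graft}
D\sigma f=f-\eps_1(f)\,s-\sigma Df,\qquad D\tau f=f-\eps_1(f)\,t-\tau Df.
\end{equation}
The first term contracts the new edge. The second prunes the old root, which is a leaf exactly when $f$ has no edges.

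Put $\fm_p=\ker\eps_p$. The condition $m+n\geq3$ gives $I_{0,1},I_{1,0}\subseteq\fm_0^2$, so by \eqref{eq:graft} both $\eps_0$ and $\eps_1$ are chain maps. Let $W_p$ be the complex $\fm_p/\fm_p^2$. Then $\fm_p^N/\fm_p^{N+1}=S^N(W_p)$ as complexes. By \eqref{eq:graft},
\begin{equation}\label{eq:cone}
W_0=W^{out}\oplus W^{in},\qquad W^{out}=\K s\oplus\sigma I_{0,1},\qquad W^{in}=\K t\oplus\tau I_{1,0},
\end{equation}
where $W^{out}$ and $W^{in}$ are the mapping cones of $\eps_1:I_{0,1}\to\K$ and $\eps_1:I_{1,0}\to\K$.

\subsection{The homology of the ideals}\label{sec:homology}
The arities $(1,2)$ and $(2,1)$ are admissible, so $st$ lies in $I_{0,1}$ and in $I_{1,0}$. We have
\[
D\sigma(st)=st-s,\qquad D\tau(st)=st-t.
\]
Hence $s$ and $t$ represent the same idempotent in $H_0(\Lambda)$. The homology of every dg $\Lambda$-module $M$ therefore splits naturally as
\[
H(M)=H(M)^{(0)}\oplus H(M)^{(1)},
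\]
where $s$ and $t$ act on $H(M)^{(p)}$ as multiplication by $p$.

\begin{lemma}\label{lem:one}
For every $I=I_{a,b}$, including $I=\Lambda$, the map $\eps_1:H(I)\to\K$ vanishes on $H(I)^{(0)}$ and is an isomorphism on $H(I)^{(1)}$.
\end{lemma}
\begin{proof}
The first claim follows from $\eps_1(sz)=\eps_1(z)$. The map is onto because $(st)^2\in I$. Let $z\in I$ be a cycle with $\eps_1(z)=0$. Then $stz\in I_{0,1}$, and \eqref{eq:graft} gives $D\sigma(stz)=stz$. So $(st)^3z=D\big((st)^2\sigma(stz)\big)$ is a boundary in $I$. As $(st)^3$ acts as the identity on $H(I)^{(1)}$, this proves injectivity.
\end{proof}

\begin{lemma}\label{lem:nak}
Let either $p=0$ and $I=I_{a,b}\neq\Lambda$, or $p=1$ and $I=\fm_1^2$. If $H_j(W_p)=0$ for all $j\leq r$, then $H_j(I)^{(p)}=0$ for all $j\leq r$.
\end{lemma}
\begin{proof}
Put $\xi=s-p$ and $\eta=t-p$. We write elements of $\Lambda$ as polynomials in $\xi$, $\eta$ and the branches of positive degree. Let $\pi=s$ if $p=1$ and $\pi=1-s$ if $p=0$, so that $\pi$ acts on $H(I)$ as the projection to $H(I)^{(p)}$. We show by induction on $j\leq r$ that $\pi[z]=0$ for every cycle $z\in I$ of degree $j$.

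Let $F^N=I\cap\fm_p^N$, so that $F^1=I$. The complex $F^N/F^{N+1}$ is a direct summand of $S^N(W_p)$. For $p=1$ it is zero or everything, and for $p=0$ it is the sum of those $S^i(W^{out})\otimes S^{N-i}(W^{in})$ for which $(a+i,b+N-i)$ is admissible. By the hypothesis it has no homology in degrees $\leq r$ when $N\geq1$. After subtracting finitely many boundaries we may therefore assume that $z\in F^{r+5}$.

A monomial of $z$ has at most $r$ factors of positive degree. It thus has at least five factors $\xi$ or $\eta$, and one of the two is repeated. Cancelling one copy of a repeated factor leaves a monomial of $I$. Hence
\[
z=\xi z_1+\eta z_2,\qquad z_1,z_2\in F^4.
\]
Now $\xi Dz_1+\eta Dz_2=0$, and $\Lambda$ is a free $\K[\xi,\eta]$-module. So
\[
Dz_1=\eta w,\qquad Dz_2=-\xi w
\]
for a cycle $w\in\fm_p^3$ of degree $j-1$.

We claim that $w\in I$. This is clear for $p=1$. For $p=0$ we check the three inequalities that define admissibility, for each monomial of $w$. The one on outputs holds because $tw\in I$, the one on inputs because $sw\in I$, and the one on their sum because $w\in\fm_0^3$.

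By induction $\pi w=Du$ for some $u\in I$; if $j=0$, then $w=0$ and we take $u=0$. Therefore
\[
\pi z=\xi\,(\pi z_1-\eta u)+\eta\,(\pi z_2+\xi u),
\]
and both brackets are cycles in $I$. Since $\pi\xi$ and $\pi\eta$ act as zero on $H(I)$, we get $\pi[z]=\pi[\pi z]=0$.
\end{proof}

\begin{proposition}\label{prop:trees}
The complexes $W_0$ and $W_1$ are acyclic. The maps
\[
(\eps_0,\eps_1):\Lambda\to\K\times\K\qquad\text{and}\qquad\eps_1:I_{a,b}\to\K\quad(I_{a,b}\neq\Lambda)
\]
are quasi-isomorphisms.
\end{proposition}
\begin{proof}
By \eqref{eq:cone} and Lemma \ref{lem:one},
\[
H_{r+1}(W_0)\cong H_r(I_{0,1})^{(0)}\oplus H_r(I_{1,0})^{(0)}.
\]
Lemma \ref{lem:one} for $I=\Lambda$ gives $H(\fm_1)^{(1)}=0$. As $s$ acts on $W_1$ as the identity, the exact sequence $0\to\fm_1^2\to\fm_1\to W_1\to0$ yields
\[
H_{r+1}(W_1)\cong H_r(\fm_1^2)^{(1)}.
\]
By Lemma \ref{lem:nak}, if $H(W_p)$ vanishes in degrees $\leq r$, then it also vanishes in degree $r+1$. Starting from $r=-1$, we find that $W_p$ is acyclic.

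Lemma \ref{lem:nak} now gives $H(I_{a,b})^{(0)}=0$ whenever $I_{a,b}\neq\Lambda$, and Lemma \ref{lem:one} proves the claim for these ideals. The claim for $\Lambda$ follows from $\Lambda=\K\oplus\fm_0$ and $\fm_0=I_{1,1}$.
\end{proof}

\subsection{Loop number zero}\label{sec:zero}
\begin{proposition}\label{prop:zero}
The cohomology of $\sT^*\oplus\K\!\uparrow$ is one-dimensional and is spanned by $\sum(m+n-2)\,o_{m,n}$.
\end{proposition}
\begin{proof}
Call the free end of a hair a \emph{tip}, and call vertices and tips \emph{nodes}. Let $|x|$ be the valence of a node $x$, hairs included. Each term of $D$ collapses a subtree to one node: a contraction collapses an edge to a vertex, and a pruning collapses a leaf with its hairs to a tip. Let $\widetilde\sT$ be spanned by trees with one marked node, where the mark follows these collapses. It is a complex, because the terms which cancel in $D^2$ (Section \ref{sec:hairy}) collapse the same subtrees.

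The sum of $2-|x|$ over the nodes of a subtree equals $2-|x'|$, where $x'$ is the node to which it collapses. The sum over the whole tree is $2$. So
\[
\Gamma\longmapsto\frac12\sum_{x}(2-|x|)\,(\Gamma,x)
\]
is a chain map, and a section of the map $\widetilde\sT\to\sT$ which forgets the mark. In particular $H(\widetilde\sT)\to H(\sT)$ is onto.

The trees marked at a tip span a subcomplex $L$, and $\widetilde\sT/L=I_{0,0}$. Taking the marked tip as a root identifies $L$ with the space of branches $\sigma f$ and $\tau f$. The differential of $L$ acts on $f$ by $D$ and has one more term, which prunes the root of $f$. This term occurs exactly when $f=s^it^jw$ for a single branch $w$ of positive degree, and it equals $-w$. For such $f$ we have $f\equiv w$ modulo $\fm_1^2$, and every other tree $f$ of positive degree lies in $\fm_1^2$. Comparison with \eqref{eq:graft} shows that
\[
L\cong W_1/\langle s-1,\,t-1\rangle,
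\]
up to a shift by one and the sign of the differential.

By Proposition \ref{prop:trees}, $H(L)$ has dimension two and $H(I_{0,0})$ has dimension one, and both are carried by one-vertex trees. So $H(\widetilde\sT)$ has dimension three. The difference between a corolla marked at its vertex and the same corolla marked at a tip is non-zero in $H(\widetilde\sT)$, since it is non-zero in $H(I_{0,0})$. It maps to zero in $\sT$. Therefore $\dim H(\sT)\leq2$.

The differential of a tree with two vertices has the form $\pm(o_{m+m'-1,\,n+n'-1}-o_{m,n}-o_{m',n'})$. Hence $\sum(m-1)\,o_{m,n}$ and $\sum(n-1)\,o_{m,n}$ are cocycles of $\sT^*$. They are linearly independent and lie in its lowest degree, so they form a basis of $H(\sT^*)$. By \eqref{eq:dual}, the unit $\uparrow$ kills their difference.
\end{proof}

\section{Reduction to coloured graphs and proofs of the Main theorems}

\subsection{Two-coloured graphs}\label{sec:colour}
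\begin{definition}
Let $\cG$ be spanned by cores whose vertices are coloured black or white, where a white vertex must have admissible arity. The differential contracts the edges whose two ends have the same colour, and the merged vertex keeps that colour.
\end{definition}

Deleting leaves repeatedly from a graph in $\hG$ produces a core $\gamma$. The graph is recovered by planting a rooted tree at each vertex of $\gamma$. With the symbols $\theta_e$ of Section \ref{sec:rooted} we obtain
\begin{equation}\label{eq:core}
\hG=\bigoplus_\gamma\Big(\K\gamma\otimes\bigotimes_{x\in V(\gamma)}I_x\Big)_{\mathrm{Aut}(\gamma)}.
\end{equation}
Here $\K\gamma$ is the line spanned by an ordering of $\gamma$, and $I_x=I_{a,b}$ if $x$ has $a$ outgoing and $b$ incoming edges in $\gamma$. A vertex of $\gamma$ is never a leaf. So the differential is the sum of the differentials of the factors $I_x$ and of the contractions of edges of $\gamma$, which multiply the two adjacent factors.

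Write $\K\times\K=\K\circ\oplus\,\K\bullet$, where $\circ$ and $\bullet$ are orthogonal idempotents. The complex $\cG$ has the same description, with $I_x$ replaced by $\K\times\K$ if $I_x=\Lambda$ and by $\K\bullet$ otherwise. Applying the morphism of dg algebras $\phi=(\eps_0,\eps_1)$ at every vertex therefore gives a chain map $\Phi:\hG\to\cG$.

\begin{proposition}\label{prop:core}
The map $\Phi$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filter both complexes by the number of vertices of $\gamma$. These increasing filtrations are bounded below and exhaustive. In the associated graded only the differentials of the factors $I_x$ remain, and $\phi$ is a quasi-isomorphism on each factor by Proposition \ref{prop:trees}.
\end{proof}

There is a splitting of complexes $\cG=\cG^\circ\oplus\cG^\bullet\oplus\cG^{mix}$ into white graphs, black graphs and graphs with both colours. The summand $\cG^\circ$ is the hairless part of $\hG$, and the dual of $\cG^\bullet$ is $\dGC_k$.

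\begin{proposition}\label{prop:mix}
The complex $\cG^{mix}$ is acyclic.
\end{proposition}
\begin{proof}
Call an edge \emph{mixed} if its ends have different colours. The differential $D$ preserves the number $\mu$ of mixed edges, and $\mu\geq1$ on $\cG^{mix}$ because graphs are connected.

For a mixed edge $e$ of $\gamma$, let $h_e\gamma$ be obtained by subdividing $e$ with a black passing vertex. One half of $e$ is mixed, and the other half $e'$ has two black ends. Choose the ordering so that $(h_e\gamma)/e'=\gamma$. Since contractions anticommute, $(h_e\gamma)/f=-h_e(\gamma/f)$ for every edge $f$ of $\gamma$ which is not mixed. Hence $h=\sum_eh_e$ satisfies $Dh+hD=\mu\cdot\mathrm{id}$.
\end{proof}

\subsection{Cohomology results}
\begin{theorem}\label{thm:all}
For each of the three properads $\cP$, the maps
\[
G:\dGC_k\to\bDer^*(\cP^\wh)\qquad\text{and}\qquad G:\oGC_k\to\bDer^*(\cP)
\]
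are quasi-isomorphisms up to the rescaling class.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:core} and \ref{prop:mix}, the white and black components of $\Phi$ form a quasi-isomorphism
\[
(\Phi^\circ,\Phi^\bullet):\hG\longrightarrow\cG^\circ\oplus\cG^\bullet.
\]
The map $\Phi^\circ$ is the projection to the hairless summand. Its kernel $\overline{\hG}$ is spanned by the graphs with at least one hair, so $\Phi^\bullet:\overline{\hG}\to\cG^\bullet$ is a quasi-isomorphism. This map kills graphs with leaves and forgets the hairs of the others. It is thus the transpose of $G$. Dualizing and adding Proposition \ref{prop:zero} gives the first claim.

A graph is oriented if and only if its core is. For the second claim we pass to the quotients of $\hG$ and $\cG$ by the graphs with a directed cycle. This restricts the sum \eqref{eq:core} to oriented cores. Subdividing an edge neither creates nor destroys directed cycles, so the proofs of both propositions apply to these quotients.
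\end{proof}

\begin{proof}[Proof of Main Theorems I, III, IV and V]
An oriented graph has a target, which for $\QH$ must carry an out-hair. So $\bDer^*(\QH)=Der(\QH)$, and Theorem \ref{thm:all} gives Theorem I. For $\PH$ we have $Der=Der^*$, which gives Theorem IV. By the definition of admissible arities, the hairless summands of $Der^*(\QH^\wh)$ and $Der(\PH^\wh)$ are $\dGC_k^{\geq3,\,no\ t}$ and $\dGC_k^{\geq3}$. This gives Theorems III and V.
\end{proof}

\begin{proof}[Proof of Main Theorem II]
Let $\cP=\QH$. Every tree in $\sT$ has an out-hair, so loop number zero is covered by Proposition \ref{prop:zero}. In positive loop number, $Der(\QH^\wh)$ is dual to $\hG/\mathsf N$, where $\mathsf N$ is spanned by the graphs without out-hairs.

Every vertex has an output. So an edge pointing away from the core is the start of a directed path that ends in an out-hair. Let $\Lambda'\subset\Lambda$ be spanned by the trees in which all edges and hairs point towards the root. Then $\mathsf N$ is given by \eqref{eq:core}, with the sum restricted to cores without targets and with $I_x$ replaced by $I_x\cap\Lambda'$. For such cores each $I_x$ is $\Lambda$ or $\fm_0$.

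Redirecting all edges and hairs towards the root defines a retraction $\rho:\Lambda\to\Lambda'$. It is a morphism of dg algebras by \eqref{eq:graft}, it preserves $\fm_0$, and $\phi\rho=\phi$. Hence $H(I_x\cap\Lambda')$ injects into $H(I_x)$ and has the same image under $\phi$. So Proposition \ref{prop:trees} holds for $I_x\cap\Lambda'$ as well.

Contracting or subdividing an edge in a core without targets creates no target. The proof of Theorem \ref{thm:all} therefore applies to $\mathsf N$. It shows that $\Phi^\bullet$ maps $\mathsf N\cap\overline{\hG}$ quasi-isomorphically to the subcomplex $\cG^{\bullet,\,no\ t}$ of black cores without targets. By the five lemma,
\[
\hG/\mathsf N=\overline{\hG}/(\mathsf N\cap\overline{\hG})\longrightarrow\cG^\bullet/\cG^{\bullet,\,no\ t}
\]
is a quasi-isomorphism. Its transpose is the restriction of $G$ to $\dGC^t_k$.
\end{proof}

\subsection{Lie brackets}
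The bracket of $\dGC_k$ is the commutator of the insertion product $\gamma_1\circ\gamma_2$. This product substitutes $\gamma_2$ for a vertex of $\gamma_1$ and reattaches the edges in all ways. For a (wheeled) properad $\mathcal R$, let $\mathrm{der}(\mathcal R)$ be the dg Lie algebra of continuous derivations $\mathcal R\to\mathcal R$, acting from the right.

For any graph $\gamma$ without hairs, let $\widetilde G(\gamma)\in\mathrm{der}(\HL^{\bullet\wh})$ send $o_{m,n}$ to the sum of all ways of attaching $m$ out-hairs and $n$ in-hairs to $\gamma$. This is the map studied in \cite{AM}. If $\gamma$ is oriented, then $\widetilde G(\gamma)$ preserves the unwheeled properad. If $\gamma$ has a target, then it preserves the ideal generated by the $o_{0,n}$, and so descends to $\QH^{+\wh}$. We obtain the following factorizations of $G$:
\[
\begin{array}{lclcl}
\oGC_k&\longrightarrow&\mathrm{der}(\QH^+)&\longrightarrow&Der(\QH),\\[2pt]
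\dGC^t_k&\longrightarrow&\mathrm{der}(\QH^{+\wh})&\longrightarrow&Der(\QH^\wh),\\[2pt]
\oGC_k&\longrightarrow&\mathrm{der}(\HL^{\bullet})&\longrightarrow&\bDer^*(\cP),\\[2pt]
\dGC_k&\longrightarrow&\mathrm{der}(\HL^{\bullet\wh})&\longrightarrow&\bDer^*(\cP^\wh).
\end{array}
\]
The second arrows discard the graphs that have a non-admissible vertex or no hairs.

\begin{proposition}\label{prop:lie}
In each row the first arrow is a morphism of dg Lie algebras and a quasi-isomorphism up to the rescaling class. The second arrow is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Applying $\widetilde G(\gamma_2)$ to $\widetilde G(\gamma_1)(o_{m,n})$ substitutes $\gamma_2$ for a vertex and reattaches edges and hairs in all ways. The result is $\widetilde G(\gamma_1\circ\gamma_2)(o_{m,n})$, so $\widetilde G$ preserves brackets. The graph differential is the bracket with the graph $\bullet\!\to\!\bullet$, and $\widetilde G$ sends this graph to the differential of the properad. So $\widetilde G$ is a morphism of dg Lie algebras.

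Now drop the condition $m+n\geq3$ from the definition of admissibility for $\QH$ or $\PH$. Formula \eqref{eq:graft}, Lemma \ref{lem:one} and the proof that $W_1$ is acyclic did not use this condition. We now have $1\in I_{1,0}$ and $D\tau(1)=1-t$, so $H(M)^{(0)}=0$ for every dg module $M$. By Lemma \ref{lem:one}, $\eps_1:I_{a,b}\to\K$ is then a quasi-isomorphism for all $a$ and $b$.

Hence Proposition \ref{prop:zero} holds with the same proof. So do Proposition \ref{prop:core}, its oriented version and the argument for Theorem II, with $\phi=\eps_1$, with black vertices only, and with no hairless summand to split off. The map $\Phi$ is now the transpose of $\widetilde G$. This proves that each first arrow is a quasi-isomorphism up to the rescaling class. The same is true of the composite $G$, and the second arrow sends one rescaling class to the other. It is therefore a quasi-isomorphism.
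\end{proof}

\end{document}
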